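\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ui}{\overline\nu}
\newcommand{\li}{\underline\nu}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

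\title[Percolation in a three-state contact process]
{Robustness and sharpness\\ of the percolation transition\\ in a three-state contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Van den Berg, Bj\"ornberg and Heydenreich studied a three-state contact process that models vegetation in arid regions. Assuming exponential convergence to a unique equilibrium, they proved in the plane that the percolation transition is sharp and that `robust critical behaviour' does not occur. We show that in high dimensions both the assumption and the latter conclusion are false. For an open set of strictly positive rates the upper invariant measure percolates, while the lower one has finite clusters whose size has a subexponential tail. At parameters where exponential convergence does hold, we prove sharpness in every dimension $d\ge2$ and in each of the six rates separately.
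\end{abstract}
\maketitle

\section{Introduction and background}

In the classical percolation models, finite clusters with a subexponential size distribution are seen, in the absence of an infinite cluster, only at the critical point. K\'efi et al.~\cite{Kefi} suggested that a model for arid vegetation behaves differently: because plants improve the soil around them, heavy tails should persist over a whole range of parameters. Van den Berg, Bj\"ornberg and Heydenreich~\cite{BBH} gave this suggestion a precise form and ruled it out on $\ZZ^2$, by proving that the percolation transition is sharp. For the process behind~\cite{Kefi}, which they call Model~A, they had to assume exponential convergence to a unique equilibrium. Their sharpness theorem also requires four rates to be lowered at once.

The present paper has two main results. The first is that in high dimensions their assumption fails, and that robust critical behaviour in their sense does occur (Theorems~\ref{coex_thm} and~\ref{robust_thm}). The second is that wherever the assumption holds, the transition is sharp, in every dimension and in each single rate (Theorem~\ref{sharp_thm}).

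Percolation under invariant measures of the contact process goes back to Liggett and Steif~\cite{LS}, and sharpness in the plane to van den Berg~\cite{Berg}. We use the decision tree method of Duminil-Copin, Raoufi and Tassion~\cite{DRT}. It was applied to the ordinary contact process in the preprint~\cite{Bee}, and to the extinction transition of monotone systems in~\cite{BDM}. What we add to it is a comparison of the six rates, in the spirit of Aizenman and Grimmett~\cite{AG}.

That an irreversible system can have two phases on an open set of parameters is due to Toom~\cite{Toom}; see also~\cite{BG}. Bistability of mean-field approximations to the vegetation model was observed in~\cite{Kefi2}. For the related quadratic contact process, Liu, Guo and Evans~\cite{LGE} found numerically that the parameter at which a flat interface stands still depends on its orientation, and that this produces coexistence. High dimensions were studied non-rigorously in~\cite{WLE}. Rigorous work on such processes with stirring or long range includes~\cite{DN,BD}. We prove that the mechanism of~\cite{LGE} operates in the nearest-neighbour process of~\cite{BBH}.

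\subsection{The three-state process}
The process $X(t)$ takes values in $\{-1,0,1\}^{\ZZ^d}$. The three states stand for degraded soil, vacant soil and vegetation. A site with $n$ nearest neighbours in state 1 jumps at the following rates.
\begin{center}
\begin{tabular}{l|l}
Downwards & Upwards\\\hline
$1\to0$ at rate $\kappa$ & $0\to1$ at rate $h+\lambda n$\\
$0\to-1$ at rate $\tilde\kappa$ & $-1\to0$ at rate $\tilde h+\tilde\lambda n$
\end{tabular}
\end{center}
Write $p=(\kappa,\tilde\kappa,\lambda,\tilde\lambda,h,\tilde h)\in(0,\infty)^6$. We call $\kappa,\tilde\kappa$ the \emph{down} rates and the others the \emph{up} rates. We write $p'\preceq p$ if the up rates of $p'$ are at most those of $p$, and its down rates are at least those of $p$.

The process is attractive. Started from all $-1$'s or all $1$'s, it converges to the lower or upper invariant measure, $\li_p$ or $\ui_p$. These are translation invariant and increasing in $p$, and every invariant measure lies between them.

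\subsection{Density-driven processes}
Following~\cite{BBH}, a translation-invariant process is a \emph{density-driven contact process} (\textsc{ddcp}) if at each time $\lambda=\Lambda(\rho)$ and $h=H(\rho)$, where $\rho$ is the current density of 1's. The model of~\cite{Kefi} corresponds to
\begin{equation}\label{kefi_eq}
\Lambda(\rho)=\beta\,\frac{1-\delta}{4}(\eps-g\rho),\qquad H(\rho)=\beta\delta\rho(\eps-g\rho),
\end{equation}
with $\beta,\eps,g>0$ and $0<\delta<1$. Thus a translation-invariant measure of density $\rho$ is invariant for the \textsc{ddcp} exactly when it is invariant for the constant rates $\lambda=\Lambda(\rho)$, $h=H(\rho)$.

\subsection{Outline}
The results are stated in Section~\ref{results_sec}. Those on density-driven processes are deduced from the others in Section~\ref{ddcp_sec}. Section~\ref{tools_sec} collects known tools, and Section~\ref{sharp_sec} proves sharpness. Sections~\ref{aux_sec} and~\ref{coex_sec}, which do not depend on Section~\ref{sharp_sec}, prove coexistence.

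Throughout, $|\cdot|$ is the supremum norm, $B_r(x)$ is the corresponding ball, $B_r=B_r(0)$, and $\partial B_r(x)=\{y:|y-x|=r\}$. We write $C_0$ for the nearest-neighbour cluster of 1's containing the origin.

\section{Main results}\label{results_sec}

\subsection{Convergence and coexistence}
\begin{definition}
The parameter $p$ is \emph{mixing} if there is a unique invariant measure, and there are $C_1,C_2>0$ such that, from any initial state, the law at time $t$ on any finite $A\subset\ZZ^d$ is within $C_1|A|e^{-C_2t}$ of it in total variation.
\end{definition}

Assumption~2.2 of~\cite{BBH}, which is formulated on $\ZZ^d$, says that every $p\in(0,\infty)^6$ is mixing. Our first theorem disproves this for large $d$.

\begin{theorem}[Coexistence]\label{coex_thm}
There is $d_0$ such that for each $d\ge d_0$ there is a non-empty open set $\cO\subset(0,\infty)^6$ with the following properties.
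\begin{enumerate}
\item For $p\in\cO$ we have $\li_p(|C_0|=\infty)=0$ and $\ui_p(|C_0|=\infty)>0$.
\item For $p\in\cO$ we have, as $n\to\infty$,
\[
\li_p(|C_0|\ge n)\ge\exp\big(-n^{1-1/d+o(1)}\big).
\]
\item The density of 1's under $\li_p$ is continuous on $\cO$.
\end{enumerate}
\end{theorem}

\subsection{Robust critical behaviour}
As in~\cite[Definition~2.3]{BBH}, a measure $\nu$ is called \emph{critical} if $\nu(|C_0|\ge n)\to0$ and
\[
\liminf_{n\to\infty}-\tfrac1n\log\nu(|C_0|\ge n)=0.
\]
So $\li_p$ is critical for every $p\in\cO$, and the percolation transition of the lower invariant measure is not sharp.

Theorem~2.4 of~\cite{BBH} says that, for $d=2$ and under their assumption, the \textsc{ddcp} has a critical invariant measure only for a null set of parameters. In high dimensions this is false.

\begin{theorem}[Robustness]\label{robust_thm}
Let $d\ge d_0$. For a non-empty open set of $(\kappa,\tilde\kappa,\tilde\lambda,\tilde h,\beta,\delta,\eps,g)$ with $g<\eps$, the \textsc{ddcp} given by~\eqref{kefi_eq} has a critical invariant measure.
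\end{theorem}

\subsection{Sharpness in a single rate}
\begin{theorem}[Sharpness]\label{sharp_thm}
Let $d\ge2$. Suppose that $p$ is mixing and $\ui_p(|C_0|=\infty)=0$. For every $p'\preceq p$ with $p'\ne p$ there is $c>0$ such that $\ui_{p'}(|C_0|\ge n)\le e^{-cn}$ for all $n\ge1$.
\end{theorem}

Theorem~2.6 of~\cite{BBH} is the case where $d=2$, all parameters are assumed to be mixing, and all four up rates are strictly lowered. The version for a single rate was left open in~\cite[Remark~2.10]{BBH}. Theorem~\ref{sharp_thm} also shows that failure of mixing is the only possible source of robustness.

\begin{corollary}\label{null_cor}
Let $d\ge2$. For almost all $(\kappa,\tilde\kappa,\tilde\lambda,\tilde h,\beta,\delta,\eps,g)$, the \textsc{ddcp} given by~\eqref{kefi_eq} has no critical invariant measure whose constant rates $p$ are mixing.
\end{corollary}

\begin{remark}
We do not decide whether every $p$ is mixing when $d=2$, and our $d_0$ is not explicit. Nor do we decide whether Theorem~\ref{sharp_thm}, which concerns the upper measure, remains true without mixing. The tails in Theorem~\ref{coex_thm} are subexponential but are not power laws: the proof shows that they decay faster than any power of $n$.
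\end{remark}

\section{Proofs for density-driven processes}\label{ddcp_sec}

Here we take Theorems~\ref{coex_thm} and~\ref{sharp_thm} for granted, and use the graphical representation recalled in Section~\ref{tools_sec}.

\subsection{Proof of Theorem~\ref{robust_thm}}
Write $\underline\rho(\lambda,h)$ for the density of $\li_p$. It is strictly increasing in $h$. Indeed, in the monotone coupling there is a positive probability that the last marks at the origin bring it to state 0 in both processes, and then to state 1 in the larger one only.

Fix a point of $\cO$, with rates $\lambda_0,h_0$ and lower density $\rho_0>0$. The function $\Phi(\rho,s)=\underline\rho(\lambda_0s,\,h_0s\rho/\rho_0)$ is continuous near $(\rho_0,1)$ and strictly increasing in $s$. So for $\rho_1>\rho_0$ close to $\rho_0$ there is $s_1$ close to 1 with $\Phi(\rho_1,s_1)=\rho_1$.

Choose a line $s=\eps-g\rho$, with $g\in\{\frac14,\frac12\}$, that crosses the segment from $(\rho_0,1)$ to $(\rho_1,s_1)$ transversally at its midpoint. Then $g<\eps$. Define $\beta,\delta$ by $\beta(1-\delta)/4=\lambda_0$ and $\beta\delta=h_0/\rho_0$. For $\rho\in[\rho_0,\rho_1]$ the rates~\eqref{kefi_eq} give points of $\cO$, and
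\[
\underline\rho(\Lambda(\rho),H(\rho))-\rho=\Phi(\rho,\eps-g\rho)-\rho
\]
is positive at one endpoint and negative at the other. Both facts survive a small change of all eight parameters. By continuity the left side then vanishes at some $\rho$. The corresponding $\li_p$ is critical and is invariant for the \textsc{ddcp}. \qed

\subsection{Proof of Corollary~\ref{null_cor}}
We shorten the argument of~\cite[Section~3.2]{BBH}. Fix all parameters except $\beta$ and $\delta$. Let $h_{\rm c}(\lambda)$ be the infimum of those $h$ for which $\ui_p$ percolates. It is finite, by comparison with independent sites. It is Lipschitz, because raising $h$ by $2da$ dominates raising $\lambda$ by $a$.

Suppose that a critical invariant measure has density $\rho$ and mixing rates $p$. It equals $\ui_p$, so $h\le h_{\rm c}(\lambda)$. The mixing parameters form an open set (Lemma~\ref{open_lem}). If $h<h_{\rm c}(\lambda)$, we could therefore apply Theorem~\ref{sharp_thm} at a slightly larger $h$ and obtain exponential decay at $p$. Hence $h=h_{\rm c}(\lambda)$.

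It follows that $(\lambda,\rho)$ lies on the graph of a fixed Borel function, which is a null set. The pair $(\beta(1-\delta)/4,\beta\delta)$ is the image of $(\lambda,\rho)$ under the map
\[
(\lambda,\rho)\mapsto\Big(\frac{\lambda}{\eps-g\rho},\ \frac{h_{\rm c}(\lambda)}{\rho(\eps-g\rho)}\Big).
\]
This map is locally Lipschitz, so it sends null sets to null sets. \qed

\section{Tools from the literature}\label{tools_sec}

The parameters $\beta,\delta,\eps,g$ play no further role, and we reuse these letters.

\subsection{Marks and arrows}
We construct the process from independent Poisson processes of \emph{marks}, indexed by time in $\RR$. At each site there are down marks $D_1$ ($1\to0$) and $D_2$ ($0\to-1$), of rates $\kappa$ and $\tilde\kappa$. There are up marks $U_1$ ($0\to1$) and $U_2$ ($-1\to0$), of rates $h$ and $\tilde h$. From each neighbour there are arrows $A_1$ and $A_2$, of rates $\lambda$ and $\tilde\lambda$. An arrow $A_i$ acts as $U_i$ if its source is in state 1, and counts as an up mark at its target. A mark is \emph{effective} if it changes the state.

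The evolution is increasing in the initial state, the boundary condition and the up marks, and decreasing in the down marks. Events that are increasing in this sense are positively correlated (Harris' inequality); see~\cite{Lig,LP}.

Let $X^{(r)}_x$ be the state at $(x,0)$ of the process in $B_r(x)\times[-r,0]$ with initial and boundary condition 1. As $r\to\infty$ this field decreases to a field $\overline X$ with law $\ui_p$. Let $\varrho_x$ be the least $r\ge1$ for which initial and boundary condition $-1$ gives the same state. Then $\overline X_x=X^{(r)}_x$ for $r\ge\varrho_x$.

\subsection{Pivotal marks}
A potential mark $\zeta$ is \emph{pivotal} for an event $A$ if adding it to the configuration $\omega$ of marks changes $1_A$. For a type $\tau$ put
\[
I_\tau=\sum_x\int\PP(\text{a mark of type $\tau$ at $(x,s)$ is pivotal})\,ds,
\]
with a further sum over the source in the case of arrows. If $A$ is increasing, Russo's formula~\cite[Chapter~19]{LP} identifies $I_\tau$ with the absolute value of the derivative of $\PP(A)$ in the rate of $\tau$.

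If $Z$ is a set of potential marks and $\mu$ is the intensity measure, then
\begin{equation}\label{delete_eq}
\PP\big(1_A(\omega)\ne1_A(\omega\setminus Z)\big)\le e^{\mu(Z)}\int_Z\PP(\zeta\text{ is pivotal})\,\mu(d\zeta).
\end{equation}
To see this, put the deleted marks back in order of time and apply Mecke's formula. Deleting the marks later than $\zeta$ amounts to conditioning on an event of probability at least $e^{-\mu(Z)}$.

\subsection{A decision tree inequality}
\begin{lemma}[\cite{OSSS}; see~\cite{DRT} for this form]\label{osss_lem}
Let $f$ be a $\{0,1\}$-valued function of countably many independent variables. Suppose that an algorithm reveals these one at a time and almost surely stops, having determined $f$. Then
\[
\Var f\le\sum_i\PP(i\text{ is revealed})\,\PP(\text{resampling $i$ changes }f).
\]
\end{lemma}

\subsection{A finite-size criterion for mixing}
The next lemma is a version of an argument of Holley~\cite{Hol}; see also~\cite{CD}.

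\begin{lemma}\label{open_lem}
If $p$ is mixing, then so are all parameters in a neighbourhood of $p$, and $\PP(\varrho_0>r)\le Ce^{-cr}$ uniformly in this neighbourhood.
\end{lemma}
\begin{proof}
Let $D(t)$ be the probability that the processes started from all 1's and all $-1$'s differ at $(0,t)$. It decreases in $t$, and mixing is equivalent to its exponential decay. There is a locally uniform $v\ge1$ such that, for $t\ge1$, a chain of arrows leads from outside $B_{vt}$ to the origin within time $t$ with probability at most $e^{-t}$. Restarting both processes at time $t$ gives
\[
D(2t)\le|B_{vt}|D(t)^2+e^{-t}.
\]
So $E(t)=(6vt)^d(D(t)+e^{-t/2})$ satisfies $E(2t)\le E(t)^2$. We have $E(t_0)<\frac12$ at $p$ for some $t_0$, and by continuity also near $p$. There $D$ decays exponentially, uniformly. Finally, $\PP(\varrho_0>r)\le D(r/v)+e^{-r/v}$ for $r\ge v$.
\end{proof}

\section{Proof of sharpness}\label{sharp_sec}

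Let $p(s)$ be obtained from $p$ by lowering each up rate by $s$ and raising each down rate by $s$. We first show that changing one rate is at least as effective as passing to some $p(s)$. This step does not use mixing. We then prove exponential decay at $p(s)$.

\subsection{Comparison of the rates}
\begin{lemma}\label{rates_lem}
Let $A$ be an increasing event for the state at time $0$ of the stationary process in a box $B_n$, $n\ge1$, with boundary condition $1$. Then $I_\tau\le CI_{\tau'}$ for any two of the six types. The constant is independent of $n$ and $A$, and locally uniform in $p$.
\end{lemma}

The difficulty is that a site may emit arbitrarily many arrows in a short time, so a direct local modification has unbounded cost. We accept error terms instead, and absorb them at the end.

\begin{proof}
Let $I_\uparrow$ and $I_\downarrow$ be the sums of $I_\tau$ over the up and the down types. They are finite, since in each unit of time all sites of the box are reset with positive probability.

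For each site $x$ fix a neighbour $x'$ in the box, and let $V=\{x,x'\}$. Given $s<0$, call $(s-\delta,s)$ the \emph{window}, where $\delta<1$ will be chosen below. Let $\omega^\circ$ be $\omega$ without the marks at $V$ and the arrows out of $V$ in the window. Let $\cQ=\cQ(x,s)$ be the following event, which depends only on $\omega^\circ$: for some state $a$, setting $(x,x')$ to $(1,a)$ at time $s$ produces $A$, while setting it to $(-1,a)$ does not. Put $Q=\sum_x\int\PP(\cQ(x,s))\,ds$.

\emph{Step 1: $Q\le C_\delta I_\tau$ for every $\tau$.} Condition on $\omega^\circ\in\cQ$. With probability at least $c_\delta$, the removed marks are exactly as follows.
\begin{itemize}
\item In the first third of the window, $U$- and $D$-marks bring $x'$ to state 1, and $x$ to the state on which $\tau$ acts.
\item The middle third is empty.
\item In the last third there is one mark at $x$. It is $U_1$ if $\tau$ acts between $-1$ and $0$, and $D_2$ if $\tau$ acts between $0$ and $1$. Also, down marks bring $x'$ to state $a$.
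\end{itemize}
A mark of type $\tau$ at $x$ in the middle third, with source $x'$ if it is an arrow, then switches the state at $(x,s)$ between $-1$ and $1$. So it is pivotal. Now sum over $x$ and integrate over $s$.

\emph{Step 2: $I_\downarrow\le CQ+C\delta I_\uparrow$.} Suppose that a down mark at $(x,s)$ is pivotal, and delete the arrows out of $V$ in the window. By~\eqref{delete_eq}, the cases in which this destroys $A$ contribute at most $C\delta I_\uparrow$ after summation and integration. In the other cases the down mark remains pivotal, by monotonicity. Since $V$ now affects no other site during the window, $\cQ$ holds.

\emph{Step 3: $I_\uparrow\le CQ+C\delta I_\downarrow$.} Suppose that an up mark $\zeta$ at $(x,s)$ is pivotal. Let $V'$ be the set of outer neighbours of $V$ in the box, and delete the down marks at $V'$ in the window. The cases in which this produces $A$ contribute at most $C\delta I_\downarrow$. Otherwise $\zeta$ remains pivotal. It therefore suffices to prove
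\begin{equation}\label{step3_eq}
\PP(\mathcal H,\ \zeta\text{ pivotal})\le C\,\PP(\cQ),
\end{equation}
where $\mathcal H$ is the event that $V'$ has no down marks in the window.

On $\mathcal H$, at most $8d$ marks at $V'$ are effective in the window. For each effective arrow from $V$ to $V'$, add to $\omega^\circ$ the corresponding $U$-mark at the same place and time. Outside $V$, this reproduces the original evolution up to time $s$. So if $\zeta$ was pivotal, the new configuration lies in $\mathcal H\cap\cQ$, and the added marks are effective in it. Arrows and $U$-marks have comparable intensities. By Mecke's formula, the left side of~\eqref{step3_eq} is therefore at most
\[
\sum_{j\le8d}C^j\,\EE\Big[\binom{n_U}{j}1_{\mathcal H\cap\cQ}\Big],
\]
where $n_U$ counts the effective $U$-marks of $\omega^\circ$ at $V'$ in the window. Since $n_U\le8d$ on $\mathcal H$, this proves~\eqref{step3_eq}.

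For small $\delta$, Steps 2 and 3 give $I_\uparrow+I_\downarrow\le CQ$. Step 1 finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp_thm}}
By monotonicity we may assume that $p'$ differs from $p$ in one rate only, of type $\tau$, by a small amount $\eta$. In the setting of Lemma~\ref{rates_lem}, the derivative of $\PP(A)$ along the segment from $p'$ to $p(s)$ is at least $(\eta-Cs)I_\tau$. This is non-negative for small $s$. Letting the box grow, we find that $\ui_{p(s)}$ dominates $\ui_{p'}$. So it suffices to prove exponential decay at $p(s_*)$ for each small $s_*>0$. We may assume that Lemma~\ref{open_lem} covers all $p(s)$ with $s\le s_*$.

Let $\theta_n(s)=\ui_{p(s)}(0\leftrightarrow\partial B_n)$, with $\theta_0=1$, and let $\bar\theta_n=n^{-1}\sum_{j<n}\theta_j$. We apply Lemma~\ref{osss_lem} to the marks in the cells $\{x\}\times(-j-1,-j]$. To \emph{query} a site $y$, reveal the cells in $B_r(y)\times(-r,0]$ for $r=1,\dots,\varrho_y$. This determines $\overline X_y$.

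Choose $k$ uniformly from $\{1,\dots,n\}$. Query the sites of $\partial B_k$, and then explore their clusters in $B_n$ by further queries. This decides whether $0\leftrightarrow\partial B_n$. A site is queried only if it lies in $\partial B_k$ or has a neighbour connected to $\partial B_k$, which has probability at most $C\bar\theta_n$. A cell at $x$ is thus revealed with probability at most
\[
C\sum_y\min\{\bar\theta_n,e^{-c|x-y|}\}\le C\bar\theta_n^{1/2}.
\]
By~\eqref{delete_eq}, the resampling probabilities sum to at most $C\sum_\tau I_\tau$. Russo's formula, applied in finitely many cells at a time, gives $-\theta_n'\ge\sum_\tau I_\tau$ for almost every $s$. Since $1-\theta_n\ge c$ for $n\ge1$, we obtain $-\theta_n'\ge c\,\theta_n\bar\theta_n^{-1/2}$. Hence
\begin{equation}\label{integrated_eq}
\theta_n(s')\le\exp\big(-c(s'-s)\bar\theta_n(s)^{-1/2}\big),\qquad 0\le s<s'\le s_*.
\end{equation}

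We iterate this in the manner of Menshikov~\cite{Men}. Take $b_0$ small. Since $\ui_p$ does not percolate, there is $n_0$ with $\bar\theta_{n_0}(0)\le b_0$. Put $b_j=2^{-j}b_0$, $n_j=4^jn_0$ and $s_j=\sum_{i<j}b_i^{1/4}$, so that $s_j<s_*$. If $\bar\theta_{n_j}(s_j)\le b_j$, then~\eqref{integrated_eq} gives
\[
\theta_{n_j}(s_{j+1})\le\exp(-cb_j^{-1/4})\le b_j/4,
\]
and so $\bar\theta_{n_{j+1}}(s_{j+1})\le b_j/4+b_j/4=b_{j+1}$. Consequently $\theta_{n_j}(s_*)$ decays faster than any power of $n_j$.

Finally, let $n=n_j$. Call $z\in\ZZ^d$ bad if some $x\in B_n(nz)$ is connected to $\partial B_n(x)$ in $X^{(n)}$. The bad sites form a 6-dependent field. Its density is at most $Cn^d(\theta_n(s_*)+e^{-cn})$, which tends to 0. If $|C_0|>|B_n|$ in $\overline X$, the origin lies in a connected set of at least $|C_0|/|B_n|$ bad sites. For large $j$, counting lattice animals gives an exponential tail for $|C_0|$. Since $\ui_{p(s_*)}(|C_0|\ge1)<1$, the bound holds in the stated form. \qed

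\section{An auxiliary process in high dimensions}\label{aux_sec}

When the exchanges between states $-1$ and $0$ are fast, the 1's behave like a two-state process with a quadratic birth rate. We study that process in this section. In the limit $d\to\infty$, flat interfaces between its two phases stand still at a parameter that does not depend on their orientation. We compute the correction of order $1/d$ and show that it does. For a suitable birth rate, the occupied phase then advances in one direction and the empty phase in another. Section~\ref{coex_sec} shows that this makes both phases stable.

Let $N=2d$ and $T=\lfloor N^{1/3}\rfloor$, and let $P$ be the operator that averages over the $N$ neighbours. For $\alpha\in[\frac12,1]$ and $\beta\in[\frac12,\frac32]$ put
\[
b(m)=\alpha m+\beta m^2.
\]
Let $Y(t)\in\{0,1\}^{\ZZ^d}$ be the process with deaths at rate 1 and births at $x$ at rate $b((PY)_x)$. We construct it monotonically, from death marks and from birth attempts of rate 3 with uniform labels. Write $u_x(t)=u^\xi_x(t)=\PP^\xi(Y_x(t)=1)$, where $\xi$ is the initial state.

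From now on $d$ is large. Constants and error terms are uniform in $d$, $x$ and $\xi$.

\subsection{Spread of influence}
Consider two coupled copies of $Y$. A disagreement disappears at rate at least 1. It appears at a rate of at most 4 times the fraction of disagreeing neighbours. This has two consequences.

The first is \emph{finite speed}. Suppose that the copies agree initially on $B_r(x)$, and that $r\ge30t$. Whatever is done to them outside this box, they differ at $x$ by time $t$ with probability at most $(4t)^r/r!\le e^{-r}$.

For the second, let $\delta_x(f)$ be the largest change in $f$ caused by a flip at $x$, and let $f_s(\xi)=\EE^\xi f(Y(s))$. Then
\[
\delta_z(f_s)\le\sum_x\delta_x(f)G_s(x,z),\qquad G_s=e^{-s}e^{4sP}.
\]
Let $r=\|x-y\|_1$. A walk of $j$ steps from $x$ to $y$ consists, in some order, of $r$ prescribed steps and $(j-r)/2$ cancelling pairs. So $P^j(x,y)\le j!\,N^{-(j+r)/2}$, and
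\begin{equation}\label{G_eq}
G_s(x,y)\le2e^{-s}(4s/N)^{\|x-y\|_1},\qquad s\le6T.
\end{equation}
In particular,
\begin{equation}\label{PG_eq}
\sum_z(PG_s)(x,z)^2=(PG_{2s}P)(x,x)\le Ce^{-2s}/N,\qquad s\le3T.
\end{equation}

Let $c_z\le3$ be the flip rate at $z$, and let $\nabla_z$ denote the change under that flip. The martingales $f_{t-s}(Y(s))$ give
\begin{equation}\label{covid_eq}
\Cov\big(f(Y(t)),g(Y(t))\big)=\int_0^t\sum_z\EE\big[(c_z\nabla_zf_s\nabla_zg_s)(Y(t-s))\big]ds.
\end{equation}
By~\eqref{G_eq}, for $t\le3T$,
\begin{equation}\label{cov_eq}
\big|\Cov\big(f(Y(t)),g(Y(t))\big)\big|\le C\sum_{x,y}\delta_x(f)\delta_y(g)N^{-\min\{\|x-y\|_1,2\}}.
\end{equation}

Suppose next that $\sum_z\delta_z(f_s)^2\le\Delta^2e^{-s}$ for $s\le t$. Then the martingale has jumps at most $\Delta$ and predictable quadratic variation at most $3\Delta^2$. The exponential martingale inequality gives
\begin{equation}\label{conc_eq}
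\PP\big(|f(Y(t))-\EE f(Y(t))|\ge y\Delta\big)\le2e^{3-y}.
\end{equation}
For $f=(PY)_x$ and $t\le3T$ we may take $\Delta=CN^{-1/2}$, by~\eqref{PG_eq}. For $f(\xi)=u_x^\xi(t')$ with $t'\in[T,2T]$, and $t=T$, we may take $\Delta=2e^{-T}$, by~\eqref{G_eq}. Since $u$ is 3-Lipschitz in time, a union bound over a grid of times yields
\begin{equation}\label{restart_eq}
\PP^\xi\Big(\sup_{t\in[T,2T]}\big|u_x^{Y(T)}(t)-u_x^\xi(T+t)\big|>N^{-2}\Big)\le e^{-N^4}.
\end{equation}
This estimate will let us restart the analysis after each time $T$.

\subsection{The corrected mean-field equation}
To a function $u$ on $\ZZ^d$ we associate
\[
m=Pu,\qquad v=u(1-u),\qquad\gamma=1+b(m),\qquad w=(1-u)b'(m).
\]
For neighbours $x,y$ let $c_{xy}(t)=N\Cov(Y_x(t),Y_y(t))$. This is bounded, by~\eqref{cov_eq}.

\begin{lemma}\label{moment_lem}
For $t\le3T$,
\begin{align*}
\dot u_x&=(1-u_x)b(m_x)-u_x\\
&\qquad+\frac1N\sum_yP(x,y)\big[\beta(1-u_x)v_y-b'(m_x)c_{xy}\big]+O(N^{-5/4}),\\
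\dot c_{xy}&=-(\gamma_x+\gamma_y)c_{xy}+w_xv_y+w_yv_x+O(N^{-1/4}).
\end{align*}
\end{lemma}
\begin{proof}
Put $Z=Y-u$ and $W=PZ$. The drift of $Y_x$ equals
\begin{equation}\label{drift_eq}
(1-u_x)b(m_x)-u_x-\gamma_xZ_x+w_xW_x-b'(m_x)Z_xW_x+\beta(1-Y_x)W_x^2.
\end{equation}
Distinct neighbours of $x$ are at $\ell^1$-distance 2. So~\eqref{cov_eq} gives
\[
\EE W_x^2=(Pv)_x/N+O(N^{-2}),\qquad\Cov(W_x,Y_y)=v_y/N+O(N^{-2}).
\]

By~\eqref{conc_eq}, we may truncate $W_x$ at $\pm N^{-1/4}$ with a superpolynomially small error. After truncation, a flip at a neighbour changes $W_x^2$ by at most $2N^{-5/4}$. By~\eqref{cov_eq}, both $\Cov(W_x^2,Y_x)$ and $\Cov((1-Y_x)W_x^2,Y_y)$ are then $O(N^{-5/4})$.

The same bound holds for $\Cov(Z_xW_x,Y_y)$. To see this, write $W_x=Z_y/N+W'$. The first part contributes $(1-2u_y)\Cov(Y_x,Y_y)/N=O(N^{-2})$. After truncation of $W'$, the function $Z_xW'$ has $\delta_x=O(N^{-1/4})$ and $\delta_y=0$, and it has $\delta_z\le1/N$ at the other neighbours $z$ of $x$. So~\eqref{cov_eq} applies again.

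The first equation is now the expectation of~\eqref{drift_eq}. For the second, take the covariance of~\eqref{drift_eq} with $Y_y$, and add the same expression with $x$ and $y$ exchanged.
\end{proof}

For $U\colon\ZZ^d\to[-\frac1{10},\frac12]$, with $m,v,\gamma,w$ computed from $U$, define
\begin{multline*}
\cF[U]_x=(1-U_x)b(m_x)-U_x\\
+\frac1N\sum_yP(x,y)\Big[\beta(1-U_x)v_y-b'(m_x)\frac{w_xv_y+w_yv_x}{\gamma_x+\gamma_y}\Big].
\end{multline*}
The system in Lemma~\ref{moment_lem} is not monotone, but it still has a comparison principle.

\begin{lemma}\label{comp_lem}
For each $\delta>0$ there is $c>0$ such that the following holds for large $d$. If $\cF[U]\ge\delta/N$ on $\ZZ^d$, and $u(t)\ge U$ for $t\in[T,2T]$, then $u(t)\ge U+c/N$ for $t\in[2T,3T]$. Likewise, if $\cF[U]\le-\delta/N$ and $u\le U$ on $[T,2T]$, then $u\le U-c/N$ on $[2T,3T]$.
\end{lemma}
\begin{proof}
Put $e=u-U$ in the first case and $e=U-u$ in the second. Suppose that $e\ge0$ on $[T,t]$, where $t\in[2T,3T]$. We show that $e(t)\ge c/N$ everywhere. This suffices, because $e$ is uniformly Lipschitz in time.

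The leading terms of $\dot u$ and $\cF[U]$ contribute at least $-4e+c_0Pe$ to $\dot e$, with $c_0>0$. Thus
\begin{equation}\label{harnack_eq}
\dot e\ge-4e+c_0Pe-C/N\qquad\text{on }[T,t].
\end{equation}
Fix a large constant $t_0$, and let $x$ be a site with $e_x(t)\le1/N$. Integrating~\eqref{harnack_eq} shows that $e_x=O(1/N)$ on $[t-t_0,t]$, and that $(Pe)_x$ has integral $O(1/N)$ there. Being non-negative and Lipschitz, $(Pe)_x$ is $O(N^{-1/2})$ on this interval. Applying $P$ to~\eqref{harnack_eq} and repeating the argument gives $(P^2e)_x=O(N^{-1/4})$.

So on $[t-t_0,t]$, on average over the neighbours $y$ of $x$, the coefficients in the equation for $c_{xy}$ are within $o(1)$ of those computed from $U$. Since $\gamma_x+\gamma_y\ge1$, it follows that on $[t-1,t]$ the $c_{xy}$ are, on average, within $Ce^{-t_0}+o(1)$ of the fractions appearing in $\cF[U]_x$. For large $t_0$ we get $\dot e_x\ge-4e_x+\delta/(2N)$ on $[t-1,t]$. Hence $e_x(t)\ge\delta/(10N)$.
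\end{proof}

\subsection{Dependence on the orientation}\label{front_sec}
Let $\eps$ be small, and let $0<u_1<2\eps$. Put $\beta=1/((1-u_1)(1-2\eps))$ and $\alpha_0=1-2\eps u_1\beta<1$. Then $b_0(m)=\alpha_0m+\beta m^2$ satisfies
\[
(1-u)b_0(u)-u=-\beta u(u-u_1)(u-2\eps).
\]
Define $\psi$ near 0 by $(1-u)b_0(\psi(u))=u$ and $\psi(0)=0$, and let $g(u)=\psi(u)-u$. Then $g$ is $u(u-u_1)(u-2\eps)$ times an analytic factor, which is $1+O(\eps)$ on $[0,2\eps]$ and has bounded derivatives. We choose $u_1=\eps+O(\eps^2)$ so that $\int_0^{2\eps}g=0$. In the variable $\eta$ given by $u=\eps(1+\eta)$, the function $\eps^{-3}g$ converges, with its derivatives, to $f(\eta)=\eta^3-\eta$ as $\eps\to0$.

On functions of $a\cdot x$, where $a\in\RR^d$, the operator $P$ acts as convolution with the empirical measure of the numbers $\pm a_i$. For large $d$ this measure can approximate any symmetric law. We use
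\[
J=(1-\sigma)\delta_0+\sigma\cL,\qquad\cL(dy)=\tfrac12e^{-|y|}dy,\qquad\sigma=\eps^2/\tau,
\]
with $\tau\in(0,1)$ fixed. A standing front of the mean-field equation is an increasing solution of
\begin{equation}\label{front_eq}
J*U=U+g(U),\qquad U(0)=\eps,
\end{equation}
that connects the outer zeros of $g$.

Put $V=U+g(U)/\sigma$. For small $\eps$ this is an increasing change of variable, because $f'\ge-1$. Since $\cL$ inverts $1-\partial^2$, equation~\eqref{front_eq} is equivalent to $V''=g(U)/\sigma$. As a function of $V$, the right side has three simple zeros and has integral zero between the outer two. Hence the front exists and is given by a quadrature. It approaches its limits exponentially fast. These facts are stable under $C^1$-small changes of $g$ that keep the integral between the outer zeros equal to zero. Under such changes $U$ varies continuously in the uniform norm, and $U'$ in $L^1\cap L^\infty$.

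Put $q(x)=b_0'(\psi(x))=(\alpha_0^2+4\beta x/(1-x))^{1/2}$. If $b=b_0$ and $m=\psi(U)$, then $\gamma=1/(1-U)$, and the square bracket in $\cF$ equals $w_x\Psi(U_x,U_y)$, where
\[
\Psi(x,y)=\frac{\beta y(1-y)}{q(x)}-\frac{(1-x)(1-y)^2\,(q(x)y+q(y)x)}{2-x-y}.
\]
The effect of the correction on the front is measured by
\[
M(\tau)=\iint\Psi(U(z),U(z+y))\,J(dy)\,U'(z)\,dz.
\]

\begin{lemma}\label{aniso_lem}
There are $\tau_+,\tau_-\in(0,1)$ such that $M(\tau_+)>M(\tau_-)$ for all small $\eps$.
\end{lemma}
\begin{proof}
Let $\langle A,B\rangle=\int A'\,(J*B-B)\,dz$. Integration by parts shows that this form is antisymmetric. Writing $\Psi=\sum\Psi_{ij}x^iy^j$, we have
\[
M(\tau)=\int_0^{2\eps}\Psi(u,u)\,du+\sum_{i,j}\frac{\Psi_{ij}}{i+1}\langle U^{i+1},U^j\rangle,
\]
and $|\langle U^i,U^j\rangle|\le\sigma(2\eps)^{i+j}$. By~\eqref{front_eq}, $\langle U^i,U\rangle=\int iu^{i-1}g(u)\,du$ does not depend on $\tau$. So the first term that can depend on $\tau$ is $\langle U^2,U^3\rangle$. Substituting $U=\eps(1+\eta)$ and using the same two facts again, we get
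\begin{equation}\label{M_eq}
M(\tau)=M_0+\big(\tfrac12\Psi_{13}-\tfrac13\Psi_{22}\big)\,\eps^7\,\Gamma(\tau)+o(\eps^7).
\end{equation}
Here $M_0$ does not depend on $\tau$, the coefficients are evaluated at $\alpha_0=\beta=1$, and
\[
\Gamma(\tau)=\tau^{-1}\int(\eta^2)'\,(\cL*\eta^3-\eta^3)\,dz,
\]
where $\eta$ is the front of $\cL*\eta-\eta=\tau f(\eta)$. We check that the coefficient in~\eqref{M_eq} is non-zero and that $\Gamma$ is not constant.

At $\alpha_0=\beta=1$ we have $q(x)=1+2x+2x^3+O(x^4)$. Up to degree 4,
\begin{multline*}
\frac{q(x)y+q(y)x}{1-(x+y)/2}=(x+y)+\frac{x^2+10xy+y^2}2+\frac{x^3+11x^2y+11xy^2+y^3}4\\
+\frac{x^4+28x^3y+22x^2y^2+28xy^3+y^4}8.
\end{multline*}
After multiplication by $(1-x)(1-y)^2$, the coefficients of $xy^3$ and $x^2y^2$ are $\frac{11}4$ and $4$. In $y(1-y)/q(x)$ they are $0$ and $-4$. So $\Psi_{13}=-\frac{11}8$ and $\Psi_{22}=-6$, and the coefficient in~\eqref{M_eq} is $\frac{21}{16}$.

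For $\Gamma$, let primes on functions of $z$ now denote derivatives in $\zeta=\sqrt\tau z$. The front satisfies $(\eta+\tau f(\eta))''=f(\eta)$. Its first integral is
\[
(\eta')^2=\frac{(1-\eta^2)^2(\frac12+\tau\eta^2)}{(1+\tau(3\eta^2-1))^2}=(1-\eta^2)^2\big(\tfrac12+\tau(1-2\eta^2)+O(\tau^2)\big).
\]
In particular, all derivatives of $\eta$ stay bounded as $\tau\to0$. Also $\tau^{-1}(\cL-1)=\partial_\zeta^2+\tau\partial_\zeta^4+\tau^2\cL\partial_\zeta^6$. Integrating by parts,
\[
\Gamma(\tau)=3\int_{-1}^1\eta^2(\eta')^2\,d\eta+\tau\int(\eta^3)''\,(\eta^2)'''\,d\zeta+O(\tau^2).
\]
At $\tau=0$ we have $(\eta^2)''=(1-\eta^2)(1-3\eta^2)$ and $(\eta^3)''=3\eta(1-\eta^2)(1-2\eta^2)$. The coefficient of $\tau$ in $\Gamma$ is therefore
\[
\int_{-1}^1\eta^2(1-\eta^2)(1-2\eta^2)\big[3(1-\eta^2)+12(3\eta^2-2)\big]d\eta=\frac{16-144}{105}\ne0.\qedhere
\]
\end{proof}

Fix such $\tau_\pm$ and a small $\eps$. Choose $\mu\in\RR$ with
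\begin{equation}\label{mu_eq}
M(\tau_+)>-\mu\int_0^{2\eps}\frac{\psi(u)}{q(u)}\,du>M(\tau_-),
\end{equation}
and set $\alpha=\alpha_0+\mu/N$ from now on. If $\xi\equiv1$, then $u$ is constant in space. Since $2\eps$ is a linearly stable zero of the mean-field equation, Lemma~\ref{moment_lem} gives a constant $C_*$ with
\begin{equation}\label{top_eq}
|u^{\xi\equiv1}(t)-2\eps|\le C_*/N,\qquad t\in[T,2T].
\end{equation}

\begin{proposition}\label{front_prop}
There is $\delta>0$ such that for large $d$ there are vectors $a^\pm\in\RR^d$, with $1\le|a^\pm|\le\log N$, and increasing $C$-Lipschitz functions $U^\pm\colon\RR\to[-\frac1{10},\frac12]$, with the following properties.
\begin{enumerate}
\item For every $s\in\RR$, the function $U_x=U^\pm(a^\pm\cdot x+s)$ satisfies $\pm\cF[U]\ge\delta/N$.
\item The limits of $U^\pm$ at $-\infty$ and $+\infty$ are within $C/N$ of $0$ and $2\eps$. Those of $U^+$ lie at least $(C_*+2)/N$ below these values, and those of $U^-$ at least $(C_*+2)/N$ above them.
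\item Outside $[-N,N]$, the function $U^\pm$ is within $N^{-2}$ of its limits.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat $U^+$. For $U^-$, use $\tau_-$ and reverse the signs. Let $J$ and $U$ correspond to $\tau_+$, and put
\[
r(U(z))=\mu\frac{\psi(U(z))}{q(U(z))}+\int\Psi(U(z),U(z+y))\,J(dy).
\]
This defines a continuous function $r$ on $[0,2\eps]$. Its integral is positive, by~\eqref{mu_eq}. Fix a large $K\ge\max|r|+2$. We can choose a smooth $\chi$ that equals $-K$ near $0$ and $2\eps$, satisfies $\chi<r$ on $[0,2\eps]$, and has integral zero there.

Let $g_N=g-\chi/N-c_N$, where $c_N=O(N^{-2})$ is chosen so that $g_N$ has integral zero between its outer zeros. Let $U^+$ be the front~\eqref{front_eq} for $g_N$. Then $U^+\to U$ as $d\to\infty$. Property (3) holds, and so does (2) if $K$ is large.

Let $F$ be the distribution function of $J$. Choose $a^+$ so that the numbers $\pm a_i^+$ are the quantiles of $J$ of orders $(j-\frac12)/N$, $1\le j\le N$. Then $|a^+|=\log(\sigma N)$. Their empirical measure $J_d$ has a distribution function $F_d$ with
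\[
N(F_d-F)=\lfloor NF+\tfrac12\rfloor-NF.
\]
This is bounded by $\frac12$. It tends weakly to zero, because $F$ is smooth with positive derivative away from the origin. By integration by parts, $E_N=N(J_d-J)*U^+$ is bounded by 1 and tends to zero on compact sets.

At $z=a^+\cdot x+s$ we have $N(m_x-\psi(U_x))=-\chi(U^+(z))+E_N(z)+o(1)$. Expanding $b$ around $\psi(U_x)$ gives, uniformly in $z$,
\[
N\cF[U]_x=w_x\big[r(U(z))-\chi(U(z))+E_N(z)\big]+o(1).
\]
For $|z|$ beyond a fixed bound, the bracket is at least $K-\max|r|-1\ge1$. For the remaining $z$ it is at least $\min(r-\chi)-o(1)$. Since $w_x\ge c$, property (1) follows.
\end{proof}

\subsection{Finite-size estimates}
Put
\[
\theta=U^+(\infty),\qquad n=N^{11},\qquad S=nT,\qquad R=N^{12}.
\]
Call $\xi$ \emph{high at $x$} if $u_x^\xi(t)\ge\theta$ for all $t\in[T,2T]$. By~\eqref{top_eq} and finite speed,
\begin{equation}\label{ones_eq}
\text{if $\xi=1$ on $B_{R/4}(x)$, then $\xi$ is high at $x$.}
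\end{equation}
Call $x$ \emph{linked} if for every nearest-neighbour walk $\pi=(y,x,x',y')$ there is a unit vector $e$ such that $\pi+e$ consists of 1's. Each site of a path of linked sites has a neighbour in state 1, and all these neighbours lie in one cluster. Being high and being linked are increasing properties.

\begin{proposition}\label{finite_prop}
The following hold for large $d$.
\begin{enumerate}
\item Let $\xi$ be high at all $y\in B_R$ with $a^+\cdot y\ge1$. Except with probability $e^{-2N^2}$, the process in $B_R$ with boundary condition $0$ is high at the origin at time $S$.
\item Let $\xi$ vanish at all $y\in B_R$ with $a^-\cdot y\ge1$. Except with probability $e^{-2N^2}$, the process in $B_R$ with boundary condition $1$ vanishes at the origin throughout $[S,2S]$.
\item Let $\xi$ be high on $B_3$. Except with probability $e^{-N^{1/3}}$, the origin is linked at time $T$ for the process in $B_N$ with boundary condition $0$.
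\end{enumerate}
\end{proposition}
\begin{proof}
(1) Run the process on $\ZZ^d$, but at each time $jT$, $j\ge0$, reset all sites outside $B_{R/2}$ to 1. Let $\xi_j$ be the state just after this reset. We claim that, except with probability $n|B_R|e^{-N^4}$, for all $j\le n$,
\[
u_x^{\xi_j}(t)\ge U^+(a^+\cdot x-2N+jN^{-2}),\qquad x\in\ZZ^d,\ t\in[T,2T].
\]
Outside $B_R$ this follows from~\eqref{ones_eq}. For $j=0$ and $x\in B_R$ it follows from the hypothesis, since the right side is negative when $a^+\cdot x<1$. In the induction step, Lemma~\ref{comp_lem} and~\eqref{restart_eq} give a gain of $c/N-N^{-2}$ on $B_R$, whereas the shift costs only $CN^{-2}$. This proves the claim.

The last step also gives $u_0^{\xi_n}\ge\theta+c/(2N)$ on $[T,2T]$. By finite speed, the process in $B_R$ agrees with $\xi_n$ on $B_{R/4}$ at time $S$, except with probability $|B_R|e^{-R/4}$. The two values of $u_0$ then differ by at most $e^{-R/4}$.

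(2) Now reset to 0 instead. The same induction gives, for $j\le2n$,
\[
u_x^{\xi_j}(t)\le U^-(-a^-\cdot x+N^3-jN^{-2}),\qquad x\in\ZZ^d,\ t\in[T,2T].
\]
Outside $B_R$ this holds by finite speed. For $j=0$, use~\eqref{top_eq} if the argument of $U^-$ is at least $N$. Otherwise $\xi_0$ vanishes on $B_N(x)$, and finite speed applies again.

Let $Y$ be the process on $\ZZ^d$ started from $\xi$, without resets. By finite speed we conclude that, except with probability $e^{-N^3}$,
\begin{equation}\label{low_eq}
u_x^{Y(jT)}(t)\le C/N\quad\text{for }|x|\le2N^6,\ \ \tfrac n4\le j\le2n,\ \ t\in[T,2T].
\end{equation}

We now improve low density to extinction. With $u=u^\xi$ we have
\[
\dot u_x\le-u_x+\alpha(Pu)_x+\beta\,\EE(PY)_x^2.
\]
For $t\in[S/2,2S]$ and $|x|<2N^6$, condition on $Y(jT)$, where $t-jT\in[T,2T)$. Bound the conditional mean by~\eqref{low_eq} and the conditional variance by~\eqref{covid_eq}. Since $c_z\le Y_z+3(PY)_z$, we get
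\begin{multline*}
\EE(PY(t))_x^2\le\frac CN(Pu(t))_x+e^{-N^3}\\
+\int_0^{2T}\sum_z(PG_s)(x,z)^2\,(u+3Pu)_z(t-s)\,ds.
\end{multline*}
By~\eqref{PG_eq}, the kernel in the last term has total mass $O(1/N)$. Its mass on $|z-x|\ge N^3$ is at most $e^{-N^3}$.

Let $\rho_i$ be the supremum of $u_x(t)$ over $|x|\le2N^6-iN^3$ and $S/2+3iT\le t\le2S$. Integrating over a time $T$ gives
\[
\rho_{i+1}\le(\alpha+C/N)\rho_i+Ce^{-N^3}.
\]
Since $\alpha_0<1$, it follows that $\rho_{N^3}\le e^{-cN^3}$. So the origin is occupied at some time in $[S,2S]$ with probability at most $(1+3S)e^{-cN^3}$. Finite speed transfers this to the process in $B_R$.

(3) Fix a walk $\pi$, and let $f$ be the fraction of unit vectors $e$ for which $\pi+e$ is occupied. Harris' inequality gives $\EE f(Y(T))\ge\theta^4$. Since $\delta_z(f)\le\sum_{y\in\pi}P(y,z)$, we may apply~\eqref{conc_eq} with $\Delta=CN^{-1/2}$. Thus $f(Y(T))=0$ with probability at most $Ce^{-c\sqrt N}$. Sum over the $N^3$ walks and use finite speed.
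\end{proof}

\section{Proof of coexistence}\label{coex_sec}

\subsection{Return to three states}
Fix a large $d$, and consider the three-state process with
\[
\kappa=1,\quad\tilde\kappa=K^2,\quad\lambda=K/N,\quad\tilde\lambda=K\beta/N,\quad h=0,\quad\tilde h=K\alpha.
\]
While the set of 1's is unchanged, the other sites evolve independently. A site with a fraction $m$ of its neighbours in state 1 jumps from $-1$ to $0$ at rate $K(\alpha+\beta m)$. It stays there for a time of order $K^{-2}$, and then moves to 1 with probability $m/(K+m)$. As $K\to\infty$, the time it needs to reach 1 therefore converges to an exponential variable of rate $b(m)$, whether it starts at $-1$ or at $0$. So in a finite box, the jump times and successive values of the set of 1's converge in law to those of $Y$.

Proposition~\ref{finite_prop} involves only finitely many initial states in finite boxes. For large $K$ it thus holds for the set of 1's of the three-state process, with the error probabilities doubled and boundary condition $-1$ in place of $0$. Probabilities in a finite space-time box are continuous in the rates. Hence the same is true on a non-empty open set $\cO\subset(0,\infty)^6$, on which $\tilde\kappa\ge1$. We may also replace $a^\pm$ by their images under the symmetries of $\ZZ^d$. From now on $p\in\cO$.

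\subsection{Sparse errors}
We need a version of Toom's stability theorem~\cite{Toom} that is quantitative in $d$ and allows moving boundaries. We prove one by renormalization, in the spirit of G\'acs~\cite{Gacs} and of Bramson and Gray~\cite{BrG}.

Put $\ell_0=R^2$, $\ell_{k+1}=2^kR^6\ell_k$ and $r_k=5R^2\ell_k$. For a set $\cE\subset\ZZ^{d+1}$ of \emph{errors}, define $\cE_0=\cE$ and
\begin{align*}
\cE_{k+1}&=\{z\in\cE_k:\ \ell_k<|z-z'|\le\ell_{k+1}/4\text{ for some }z'\in\cE_k\},\\
\cI_k&=\{z:\ \dist(z,\cE_j)\le r_j\text{ for some }j<k\},\qquad 0\le k\le\infty.
\end{align*}
Let $\cG_k(z)$ be the event that $\dist(z,\cE_j)>100r_j$ for all $j\ge k$.

Call a random $\cE$ \emph{sparse} if $\PP(A\subset\cE)\le e^{-N^2|A|}$ for every finite $A$ whose points are at mutual distance at least $5R$. If $z\in\cE_k$, then by induction $\cE$ contains $2^k$ such points within distance $\ell_k/3$ of $z$. The number $n_k$ of sets that can arise in this way satisfies $n_{k+1}\le\ell_{k+1}^{d+1}n_k^2$, so $\log n_k\le C2^kN\log N$. For sparse $\cE$ it follows that
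\begin{equation}\label{sparse_eq}
\PP(z\in\cE_k)\le e^{-2^{k-1}N^2},\qquad\PP(\cG_k(z))\ge1-e^{-2^{k-2}N^2}.
\end{equation}

The next two lemmas are deterministic. In $\ZZ^{d+1}$, connectivity will refer to steps of length at most $R$.

\begin{lemma}\label{island_lem}
On $\cG_k(z)$, $k\ge1$, every component of $\cI_\infty$ that meets $B_{50r_k}(z)$ has diameter at most $6r_{k-1}$. On $\cG_0(z)$, every component is at distance more than $50r_0$ from $z$, and its diameter is less than $\frac18$ of that distance.
\end{lemma}
\begin{proof}
We show by induction that a connected set $A\subset\cI_k$ with $\dist(A,\cE_k)>\ell_k$ has diameter at most $6r_{k-1}$. Note that $\cI_0$ is empty.

Let $A$ be such a set at level $k+1$. If $\dist(A,\cE_k)>r_k$, then $A\subset\cI_k$ and the induction hypothesis applies. Otherwise some $e\in\cE_k\setminus\cE_{k+1}$ lies within $r_k$ of $A$. All points of $\cE_k$ within $\ell_{k+1}/4$ of $e$ are within $\ell_k$ of $e$. So the annulus $\{2r_k\le|\cdot-e|\le3r_k\}$ is at distance more than $r_k$ from $\cE_k$. By the induction hypothesis $A$ cannot cross it, and hence $A\subset B_{3r_k}(e)$.

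On $\cG_k(z)$, the sets $\cI_\infty$ and $\cI_k$ agree in $B_{99r_k}(z)$, and this ball is at distance more than $\ell_k$ from $\cE_k$. This gives the first assertion. For the second, apply the first with the least $k$ for which the component meets $B_{50r_k}(z)$.
\end{proof}

\begin{lemma}\label{steer_lem}
Let $\cB\subset\ZZ^{d+1}$ and $\|a\|_1\le R$. Suppose that for each $(x,t)\in\cB\setminus\cE$ and each sign there is $(y,t-1)\in\cB$ with $|y-x|\le R$ and $\pm a\cdot(y-x)\ge1$.

Then for each $(x,t)\in\cB\setminus\cI_k$ at distance more than $\ell_k$ from $\cE_k$, and each sign, there is $(y,t-s)\in\cB\setminus\cI_k$ with
\[
1\le s\le\ell_k/R,\qquad|y-x|\le Rs,\qquad\pm a\cdot(y-x)\ge v_ks,
\]
where $v_k=(1+2^{-k})/2$. We call this a \emph{$k$-step} of that sign.
\end{lemma}
\begin{proof}
The case $k=0$ is the hypothesis. Let $z=(x,t)$ be as in the statement at level $k+1$, and take the sign $+$. If a positive $k$-step from $z$ ends outside $\cI_{k+1}$, we are done. Otherwise there is $e\in\cE_k\setminus\cE_{k+1}$ with $r_k<|z-e|\le2r_k$. Then $k$-steps can be made from every point of $\cB\setminus\cI_k$ that lies in $B_{\ell_{k+1}/5}(e)$ but outside the obstacle $B_{2\ell_k}(e)$.

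From $z$, make positive $k$-steps until the obstacle is hit or a time $4r_k$ has elapsed. Do the same with negative $k$-steps. Reaching the obstacle takes a time of more than $(r_k-2\ell_k)/R>4R\ell_k$. If both paths reached it, the values of $a\cdot y$ at their endpoints would differ by more than $4R\ell_k$. This is impossible inside the obstacle.

So one of the two paths avoids the obstacle. It lasts at most $5r_k$, and ends at least $2r_k$ before the time of $e$. Continue it by positive $k$-steps until the total time $s$ first exceeds $\ell_{k+1}/(20R)$. The path stays in $B_{\ell_{k+1}/5}(e)$, and its endpoint $(y,t-s)$ is at distance more than $r_k$ from $\cE_k$. Finally,
\[
a\cdot(y-x)\ge v_ks-5r_k(R^2+1)\ge v_{k+1}s.\qedhere
\]
\end{proof}

\subsection{The lower measure has finite clusters}
Declare $(x,t)$ an error in either of two cases.
\begin{itemize}
\item There is no mark $D_2$ at $x$ during $[tS,(t+1)S]$.
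\item For $a=a^-$ or $a=-a^-$, the following process has $x$ in state 1 at some time in $[tS,(t+1)S]$. It runs in $B_R(x)$ with boundary condition 1, and starts at time $(t-1)S$ with state 0 on $\{y:a\cdot(y-x)\ge1\}$ and state 1 elsewhere.
\end{itemize}
By Proposition~\ref{finite_prop}(2) and independence, these errors are sparse.

Let $X$ equal $-1$ everywhere up to a time $-jS$, and evolve freely afterwards. Let $\cB$ be the set of $(x,t)$ such that $X_x=1$ at some time in $[tS,(t+1)S]$. By monotonicity, $\cB$ satisfies the hypothesis of Lemma~\ref{steer_lem} with $a=a^-$.

We claim that $\cB\subset\cI_\infty$ almost surely. Let $z\in\cB\setminus\cI_\infty$. By~\eqref{sparse_eq}, $\cG_k(z)$ holds for all large $k$. Repeated $k$-steps then lead to points of $\cB$ at least $r_k/R$ earlier than $z$. This is impossible for large $k$, because the times in $\cB$ are bounded below.

Letting $j\to\infty$, the same inclusion holds for the stationary process with law $\li_p$. By Lemma~\ref{island_lem} and~\eqref{sparse_eq}, the components of $\cI_\infty$ are finite, and
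\[
\li_p(\operatorname{diam}C_0>r_k)\le e^{-2^{k-2}N^2}.
\]
So $\li_p$ does not percolate. Since $\log r_k=O(k^2)$, the tail of $|C_0|$ decays faster than any power.

To prove Theorem~\ref{coex_thm}(3), couple all parameter values monotonically. Construct $\cI_\infty$ for some $p^*\in\cO$ such that $p'\preceq p^*$ for all $p'$ near $p$. Consider the lower stationary process for such a $p'$. If $(x,t)\notin\cI_\infty$, then during $[tS,(t+1)S]$ the site $x$ is never in state 1, and a mark $D_2$ sets it to $-1$. Hence the event $\{X_0(0)=1\}$ is decided by the marks within distance 2 of the component of $(0,0)$ in $\cI_\infty$. It fails if $(0,0)\notin\cI_\infty$. The component is finite, so almost surely these marks are the same for all $p'$ close enough to $p$. Continuity of the density follows by dominated convergence.

\subsection{Large clusters}
We grow a droplet of the occupied phase in the shape of a parallelepiped. Its faces advance by themselves, so we only pay for the places where two faces meet. Forcing a thin skeleton is an idea that appears, for Toom's automata, in~\cite{FT}. From here on, constants may depend on $d$ and $p$.

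The images of $a^+$ under the symmetries of $\ZZ^d$ span $\RR^d$. Choose a basis $a_1,\dots,a_d$ among them. For a large integer $L$, let $k$ be least with $2^k\ge\log L$, so that $\ell_k=L^{o(1)}$. Put
\begin{align*}
\Omega&=\{(x,t):1\le t\le L,\ |a_i\cdot x|\le t/2\text{ for all }i\},\\
\Sigma&=\{(x,t)\in\Omega:|a_i\cdot x|\ge t/2-2R\ell_k\text{ for at least two }i\}.
\end{align*}
Then $|\Sigma|\le L^{d-1+o(1)}$.

Consider the following event. For every $(x,t)\in\Sigma$ and $y\in B_R(x)$, during $((t-1)S,tS]$ the site $y$ has no down mark, and has a mark $U_2$ followed by a mark $U_1$. Its probability is at least $\exp(-L^{d-1+o(1)})$. Let $\PP^*$ be the law conditioned on it. Under $\PP^*$ the marks in distinct cells $\{y\}\times((t-1)S,tS]$ remain independent. By Harris' inequality, the conditioning does not raise the probability of any decreasing event.

Start $X$ from all $-1$'s at time 0. Let $\cB$ consist of all $(x,t)$ with $t\le0$, and of those with $1\le t\le L$ for which $X(tS)$ is not high at $x$. By~\eqref{ones_eq}, $\cB\cap\Sigma=\varnothing$ under $\PP^*$.

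Say that $y$ \emph{fails} if $X(LS)$ is high on $B_3(y)$, but $y$ is not linked at time $LS+T$ for the process in $B_N(y)$ started from $X(LS)$. Here and below the boundary condition is $-1$. We define a new set of errors.
\begin{itemize}
\item For $1\le t\le L$, the point $(x,t)$ is an error if two things happen. First, for some $a\in\{\pm a_i\}$, the state $X((t-1)S)$ is high at all $y\in B_R(x)$ with $a\cdot(y-x)\ge1$. Second, the process in $B_R(x)$ started from this state is not high at $x$ at time $tS$.
\item The point $(x,L+1)$ is an error if the plane $x+(\ZZ^2\times\{0\})$ contains $N^2$ failing sites of $B_R(x)$ at mutual distance at least $3N$.
\end{itemize}
Given the past, errors in one time layer at mutual distance at least $5R$ are independent. By Proposition~\ref{finite_prop}, their conditional probabilities are at most $2e^{-2N^2}$ and $(2(3R)^2e^{-N^{1/3}})^{N^2}$, respectively. So the errors are sparse under $\PP^*$. Moreover, Lemma~\ref{steer_lem} applies to $\cB$ with each $a_i$.

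By~\eqref{sparse_eq}, with $\PP^*$-probability tending to 1 we have $\dist(\Omega,\cE_k)>\ell_k$. We claim that then
\begin{equation}\label{cone_eq}
\cB\cap\Omega\subset\cI_k.
\end{equation}
If not, take $(x,t)\in(\cB\cap\Omega)\setminus\cI_k$ with $t$ minimal. Let $i$ maximize $|a_i\cdot x|$, and suppose for definiteness that $a_i\cdot x\ge0$. Since $(x,t)\notin\Sigma$, we have $t>4R\ell_k$, and $|a_j\cdot x|<t/2-2R\ell_k$ for all $j\ne i$. A negative $k$-step for $a_i$, of duration $s$, lowers $a_i\cdot x$ by at least $s/2$. It changes each $a_j\cdot x$ by at most $R\ell_k$. So it ends in $\Omega$, which contradicts minimality.

Take $L'=\lfloor cL\rfloor$ such that $B_{2L'}\times\{L\}\subset\Omega$, and let $x\in B_{L'/2}$. With $\PP^*$-probability at least $\frac12$, three things hold together: the inclusion~\eqref{cone_eq}, the event $\cG_0((x,L))$, and the absence of failing sites within distance $R$ of $x$ in the plane through $x$. We claim that then, at time $LS+T$, a path of linked sites in this plane leads from $x$ out of $B_{L'}$.

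By~\eqref{cone_eq}, an unlinked site $y\in B_{L'+1}$ either fails or has $(y,L)$ within distance 3 of $\cI_\infty$. In particular, all sites of the plane within distance $R$ of $x$ are linked. If the claim were false, these sites would be surrounded by a $*$-circuit of unlinked sites in $B_{L'+1}$.

Let $y$ be a site of this circuit. If all sites of the circuit within $R/5$ of $y$ fail, then $(y,L+1)$ is an error. So in every case $(y,L)$ is within $R/4$ of $\cI_\infty$. The whole circuit therefore lies within $R/4$ of a single component of $\cI_\infty$. Write $D\ge2R$ for the diameter of the circuit. That component has diameter at least $D-R/2$, and its distance from $(x,L)$ is at most $D+R/4$. This contradicts Lemma~\ref{island_lem}, and proves the claim.

Let $A_L$ be the increasing event that at least $c_1L^d$ sites of $B_{L'/2+1}$ are connected by 1's to $\partial B_{L'}$. By the claim, each $x\in B_{L'/2}$ has such a site as a neighbour with $\PP^*$-probability at least $\frac12$. So $\PP^*(X(LS+T)\in A_L)\ge\frac14$ for a suitable $c_1>0$. The law of $X(LS+T)$ is dominated by $\li_p$, and hence
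\begin{equation}\label{AL_eq}
\li_p(A_L)\ge\exp\big(-L^{d-1+o(1)}\big).
\end{equation}
Require in addition that $\partial B_{L'}$, and a segment joining it to the origin, consist of 1's. By Harris' inequality this costs a factor of at most $e^{CL^{d-1}}$, and it forces $|C_0|\ge c_1L^d$. This proves Theorem~\ref{coex_thm}(2).

It remains to show that $\ui_p$ percolates. We use an upper large deviation bound of the kind found in~\cite{LSch}. Suppose that $\ui_p$ does not percolate. Choosing first $j$ and then $r$ large, we can make the probability that $0\leftrightarrow\partial B_j$ in $X^{(r)}$ as small as we like. The translates of this event form a stationary, finitely dependent field, and $X^{(r)}\ge\overline X$. Hoeffding's inequality then gives $\ui_p(A_L)\le e^{-cL^d}$ for large $L$. This contradicts~\eqref{AL_eq}, and completes the proof of Theorem~\ref{coex_thm}. \qed

\end{document}
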